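\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Hirsch bound fails for spheres of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hirsch bound on the diameter of the dual graph holds for triangulated $2$-spheres, and the lowest dimension in which it was known to fail for spheres is $8$. We show that it fails in every dimension from $4$ on, by a constant factor: there are triangulated $4$-spheres with $n$ vertices and diameter at least $(7/6-o(1))n$. In dimension $3$, the only one that remains undecided, we construct spheres of diameter at least $(1-o(1))n$. Both results come from an operation that raises the dimension of a sphere by two and its ratio of diameter to vertices by almost one half. The operation runs the Larman--Barnette block decomposition of a layered family backwards.
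\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Delta$ be a triangulation of the $(d-1)$-sphere with $n$ vertices. Two facets are adjacent if they share a ridge, and $\diam(\Delta)$ denotes the diameter of the resulting dual graph. The \emph{Hirsch bound} is the inequality $\diam(\Delta)\le n-d$. We ask in which dimensions it is true.

For $d=3$ it holds with room to spare: the maximal diameter is $\lfloor 2n/3\rfloor-1$, by a theorem of Klee (see \cite{KS10}). The first counterexample was Walkup's $27$-sphere \cite{Wal78}. Mani and Walkup lowered the dimension to $11$ \cite{MW80}, and four decades later Criado and Santos lowered it to $8$ by a computer search \cite{CS22}. Among polytopes, Santos found a counterexample with $d=43$ \cite{San12}, and Matschke, Santos and Weibel one with $d=20$ \cite{MSW15}. Polytopes of superpolynomial diameter have recently been reported by OpenAI (see \cite{CW26}), but such families must have growing dimension.

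To our knowledge, the question was open for spheres of dimensions $3$ to $7$. The value $n-d$ is attained for all $n>d\ge7$ (see \cite{KS10}), while for $d=4,5,6$ we know of no earlier family with $\diam(\Delta)/n$ tending to $1$. Recent work on $d=4$ verifies the bound by computer for $13$ vertices \cite{CG26}.

For fixed $d$ the diameter is linear in $n$, by the theorem of Larman and Barnette \cite{Lar70,Bar74}. Benedetti and Menara \cite{BM26} prove it in the form $2^{d-2}(n-d)$ for all normal complexes. So the quantity to study is the slope
\[
\lambda_d:=\liminf_{n\to\infty}\ \frac1n\max\{\diam(\Delta):\ \Delta\text{ a PL $(d-1)$-sphere with $n$ vertices}\}.
\]
The Hirsch bound would give $\lambda_d\le1$. Our first result is the following.

\begin{mainthm}\label{thm:A}
We have $\lambda_5\ge 7/6$. In particular, for every sufficiently large $n$ there is a triangulated $4$-sphere with $n$ vertices that violates the Hirsch bound.
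\end{mainthm}

One dimension lower, the construction reaches the Hirsch slope.

\begin{mainthm}\label{thm:B}
We have $\lambda_4\ge1$. So if the Hirsch bound holds for $3$-spheres, it is asymptotically sharp.
\end{mainthm}

These are the first two cases of a general statement.

\begin{mainthm}\label{thm:C}
For every $d\ge2$,
\[
\lambda_d\ \ge\ \frac d4\quad\text{if $d$ is even},\qquad\qquad
\lambda_d\ \ge\ \frac d4-\frac1{12}\quad\text{if $d$ is odd}.
\]
Hence the Hirsch bound fails for spheres of every dimension at least $4$.
\end{mainthm}

We do not decide the case of $3$-spheres. Nor do we claim that our spheres are polytopal, or even shellable.

\medskip
\textbf{The idea.} The proofs of \cite[Thm.~2.1 and Lemma~6.1]{BM26} cut the distance layers of a complex into blocks. The length of a block is controlled by the star of one face, and when these faces are vertices, each vertex lies in at most two blocks. We read this argument as a list of requirements for a long sphere. Stars should be long, and almost every vertex should really be counted twice.

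We meet the two requirements separately. The double counting comes from a layered family of pairs with almost twice as many layers as elements. We replace each element by a set of long paths, called \emph{strands}. The family becomes a timetable that says in which round two strands are joined. The long stars come from the inside of a round, where two cycles of strands rotate along a closed chain of long spheres of lower dimension. Between two rounds the strands have to be regrouped. This needs many auxiliary vertices, but their number does not depend on the length of the strands, so they do not affect the slope.

The layered family we start from is not new. It is a set version of H\"ahnle's multiset example from Polymath~3 (see \cite[\S3]{San13}), of the kind built by Eisenbrand, H\"ahnle, Razborov and Rothvo\ss{} \cite{EHRR10}. In these families consecutive layers need not contain adjacent sets, and they are not manifolds. Joins of long paths were used as building blocks for spheres, with a different purpose, by Nevo, Santos and Wilson \cite{NSW16}.

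\medskip
\textbf{Organization.} Section~\ref{sec:time} constructs the timetable. Section~\ref{sec:temp} introduces templates, the objects on which the induction runs. Section~\ref{sec:round} builds one round, and Section~\ref{sec:proof} glues the rounds and proves the Main Theorems. Sections~\ref{sec:ex} and~\ref{sec:q} contain examples and questions.

\section{Layered families and a timetable}\label{sec:time}

As in \cite[\S2]{BM26}, a \emph{$1$-layered family of $2$-sets} is a graph whose edge set is partitioned into a sequence of nonempty layers, so that the layers covering any given vertex are consecutive. By \cite[Thm.~2.1]{BM26}, such a family on $v$ vertices has at most $2v-3$ layers. We need nearly extremal families whose layers are matchings.

\begin{lemma}\label{lem:layers}
For every even $k\ge2$ there is a $1$-layered family of $2$-sets on $k^2$ vertices with $(2k-1)(k-1)$ layers, each of which is a matching.
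\end{lemma}

\begin{proof}
Split the vertices into classes $C_1,\dots,C_k$ of size $k$. For $i<j$ choose $k-1$ disjoint perfect matchings between $C_i$ and $C_j$. For $i=j$ choose $k-1$ disjoint perfect matchings of the complete graph on $C_i$, which exist because $k$ is even. For $2\le u\le 2k$ and $1\le l\le k-1$, let the layer $(u,l)$ be the union of the $l$-th matchings of all pairs $i\le j$ with $i+j=u$. Order the layers lexicographically. A vertex of $C_i$ is covered exactly by the layers with $i+1\le u\le i+k$.
\end{proof}

A \emph{$K_{a,b}$-factor} of a graph is a spanning subgraph whose components are copies of $K_{a,b}$. Decompositions of complete bipartite graphs into such factors were studied by Martin \cite{Mar97}. We include a proof of the case we use.

\begin{lemma}\label{lem:factor}
Let $a,b\ge1$ and $z=2ab(a+b)$. The edges of $K_{z,z}$ can be partitioned into $(a+b)^2$ $K_{a,b}$-factors.
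\end{lemma}

\begin{proof}
Cut a $2ab\times2ab$ board into four square quadrants. Tile the two diagonal quadrants by $a\times b$ rectangles, and the other two by $b\times a$ rectangles. Every row and every column meets exactly $a+b$ rectangles. Label the rectangles $R$ meeting row $x$ bijectively by $\alpha_x(R)\in\Z_{a+b}$, and those meeting column $y$ by $\beta_y(R)\in\Z_{a+b}$.

The two sides of $K_{z,z}$ are the pairs $(x,i)$ and $(y,j)$, with $i,j\in\Z_{a+b}$. Given $(u,v)\in\Z_{a+b}^2$, each rectangle $R$ defines a copy of $K_{a,b}$ on the vertices $(x,\alpha_x(R)+u)$ and $(y,\beta_y(R)+v)$, where $x$ and $y$ range over the rows and columns of $R$. For fixed $(u,v)$ these copies form a factor. The edge from $(x,i)$ to $(y,j)$ occurs exactly once, since $(x,y)$ determines $R$, and then $(i,j)$ determines $(u,v)$.
\end{proof}

\begin{definition}
Fix positive integers $s,h,N$ and a finite set $\Omega$. A \emph{crew} is a subset of $\Omega$, partitioned into $N$ \emph{groups} of size $s$ and a set of $2hN$ \emph{riders}. It \emph{couples} two of its elements if they lie in the same group, or if exactly one of them is a rider. A \emph{timetable} is a sequence of \emph{rounds}, each a nonempty set of pairwise disjoint crews, such that:
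\begin{enumerate}[label=\textup{(\roman*)}]
\item the rounds in which a given element takes part form a nonempty interval;
\item no two elements are coupled in more than one round.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:time}
For all $s,h\ge1$ and $\varepsilon>0$ there are $N\ge4$ and a timetable with $\rho$ rounds such that
\[
\frac{\rho\,(N-3)\,h}{|\Omega|}\ \ge\ \frac hs+\frac12-\varepsilon .
\]
\end{proposition}

\begin{proof}
Put $a=s$ and $b=2h$. In the family of Lemma~\ref{lem:layers}, replace each vertex by $z=2ab(a+b)$ vertices, called \emph{teams}. Using Lemma~\ref{lem:factor}, replace each layer by $(a+b)^2$ consecutive rounds. This gives
\[
\rho=(2k-1)(k-1)(a+b)^2
\]
rounds, each a disjoint union of copies of $K_{s,2h}$. Each team takes part in an interval of rounds, and no edge is used twice.

Choose a prime $p>\max\{\rho,s,3\}$, put $N=sp$, and replace each team by a copy of $\{1,\dots,s\}\times\Z_p$. A copy of $K_{s,2h}$ in round $t$ becomes a crew as follows. The elements of the $2h$ teams on one side are the riders. Each of the $s$ teams on the other side is split into the $p$ groups
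\[
\{(i,x+ti):1\le i\le s\},\qquad x\in\Z_p .
\]
Elements of different teams are coupled at most once, because no edge is used twice. Distinct elements $(i,x)$ and $(i',x')$ of one team are coupled in round $t$ only if $x-x'=t(i-i')$ in $\Z_p$, and this holds for at most one round. So we have a timetable. Finally $|\Omega|=k^2zN$, whence
\begin{equation}\label{eq:slope}
\frac{\rho\,(N-3)\,h}{|\Omega|}
=\frac{(2k-1)(k-1)}{2k^2}\cdot\frac{N-3}{N}\cdot\Big(\frac hs+\frac12\Big).
\end{equation}
Take $k$ and then $p$ large.
\end{proof}

\section{Templates}\label{sec:temp}

\textbf{Notation.} All manifolds, balls, spheres and maps are piecewise linear, and $*$ denotes the join. A \emph{cell complex} is a finite collection of balls with disjoint interiors, in which the boundary of each cell is a union of cells. Joins of cell complexes are cell complexes. We use the following standard facts; see \cite{RS72}.
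\begin{enumerate}[label=\textup{(P\arabic*)}]
\item The join of a ball with a ball or a sphere is a ball.
\item If a $k$-ball $D$ meets a $k$-manifold $M$ in a $(k-1)$-ball contained in both boundaries, then $M\cup D$ is homeomorphic to $M$.
\item In $S^k$, the closure of the complement of a compact $k$-manifold is a manifold with the same boundary. For a ball it is a ball, and for two disjoint balls it is $S^{k-1}\times[0,1]$.
\item For $k\ge2$, any two embeddings of a finite disjoint union of arcs in $S^k$ differ by a homeomorphism of $S^k$.
\end{enumerate}

\begin{definition}
Let $d\ge2$ and $s,h\ge1$ be integers. A \emph{template of type $(d,s,h)$} is a cell decomposition $X$ of $S^{d-1}$ with $s+3$ pairwise disjoint marked cells. These are $s$ edges, called \emph{strands}, and three $(d-1)$-simplices $F^-,F^+,F^0$ whose faces are cells of $X$. We require a constant $\gamma$ such that, for all large $m$, the complex $X$ has a simplicial subdivision $X(m)$ with the following properties.
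\begin{enumerate}[label=\textup{(T\arabic*)}]
\item Each strand becomes a path with $m$ interior vertices, and this path is an induced subcomplex.
\item At most $\gamma$ vertices lie off the strands, and $F^-,F^+,F^0$ are not subdivided.
\item In the dual graph, $\dist(F^-,F^+)\ge hm-\gamma$.
\end{enumerate}
\end{definition}

The positions of the $m$ vertices inside each strand can be prescribed at will. Indeed, a homeomorphism of the strands fixing their endpoints extends, cell by cell and by coning, to a homeomorphism of $X$ that preserves every cell.

\begin{lemma}\label{lem:slope}
If there is a template of type $(d,s,h)$, then $\lambda_d\ge h/s$.
\end{lemma}

\begin{proof}
For large $n$ take $m=\lfloor(n-\gamma)/s\rfloor-2$. The sphere $X(m)$ has at most $n$ vertices and diameter at least $hn/s-O(1)$. Stellarly subdivide facets until there are $n$ vertices. This does not decrease the diameter, because the old dual graph is a contraction of the new one.
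\end{proof}

The induction starts from the cycle and from the classical long $2$-spheres.

\begin{lemma}\label{lem:base}
There are templates of types $(2,2,1)$ and $(3,3,2)$.
\end{lemma}

\begin{proof}
For the first, take a $10$-cycle and mark its alternate edges, in cyclic order, as $F^-$, a strand, $F^+$, a strand, and $F^0$. Every dual path from $F^-$ to $F^+$ traverses a strand.

For the second, take the boundary of a triangular prism, with the three vertical edges as strands. Without subdividing their boundaries, triangulate the bottom so that its interior contains two disjoint triangles $F^-,F^0$, and the top so that its interior contains a triangle $F^+$. In $X(m)$ the strands have vertices $(i,l)$, with $i\in\Z_3$ and $0\le l\le m+1$. Cut the three quadrilaterals into the triangles
\[
\{(i,l),(i+1,l),(i,l+1)\}\quad\text{and}\quad\{(i+1,l),(i,l+1),(i+1,l+1)\},\qquad 0\le l\le m.
\]
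Give these triangles the values $2l$ and $2l+1$, the bottom triangles the value $-1$, and the top triangles the value $2m+2$. Values of adjacent triangles differ by at most one, which proves (T3).
\end{proof}

Two more lemmas will let us complete a partial triangulation with boundedly many vertices.

\begin{lemma}\label{lem:cone}
Let $W$ be a subcomplex of a cell complex $X$. Every simplicial subdivision of $W$ is an induced subcomplex of a simplicial subdivision of $X$ that has one further vertex for each cell not in $W$.
\end{lemma}

\begin{proof}
Go through the cells not in $W$ by increasing dimension. Triangulate each as a cone, with a new apex, over its already triangulated boundary.
\end{proof}

\begin{lemma}[Shielding]\label{lem:shield}
Let $V$ be a compact full-dimensional submanifold of a sphere $Y$. Suppose that $\Sigma=\partial V$ is connected and has a cell decomposition, and let $\Lambda$ be a subcomplex of $\Sigma$. Then there is a cell complex $C\subseteq V$, having $\Sigma$ as a subcomplex, such that $U=\overline{V\setminus C}$ is a manifold with connected boundary, $C\cap U=\partial U$ is a subcomplex of $C$, and $U\cap\Sigma=\Lambda$.
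\end{lemma}

\begin{proof}
We enlarge the manifold $\overline{Y\setminus V}$ by one cone, with a new apex $v_\kappa$, for each cell $\kappa$ of $\Sigma$ not in $\Lambda$. We treat these cells by decreasing dimension. At every stage, the boundary of the current manifold will consist of the cells
\[
\kappa_0*v_{\kappa_1}*\dots*v_{\kappa_l},\qquad \kappa_0\subsetneq\kappa_1\subsetneq\dots\subsetneq\kappa_l,\quad l\ge0,
\]
where $\kappa_0$ is empty or untreated and $\kappa_1,\dots,\kappa_l$ are treated.

When we reach $\kappa$, all cells properly containing it have been treated. Their chains form a possibly empty sphere $L$, since $L$ is a link in the barycentric subdivision of $\Sigma$. So $\kappa*L$ is a full-dimensional ball in the current boundary. Attach the cone $v_\kappa*\kappa*L$ inside an outer collar. By (P2) the manifold keeps its homeomorphism type. In its boundary, $\kappa*L$ is replaced by $v_\kappa*\partial\kappa*L$, so the description above persists.

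Let $C$ be the union of $\Sigma$ and all the cones. The final boundary meets $\Sigma$ exactly in $\Lambda$, and (P3) gives the assertions about $U$.
\end{proof}

\section{A single round}\label{sec:round}

Fix a template $X$ of type $(d,s,h)$ and a timetable with parameters $s,h$ and $N\ge4$. We regard the elements of $\Omega$ as disjoint edges and call them strands. In this section we turn one round into a cell complex $W$ of dimension $d+1$. The indices $i,j$ lie in $\Z_N$, and $[i+j]$ is the representative of $i+j$ in $\{0,\dots,N-1\}$.

\subsection{The construction}
For each crew of the round we make the following objects.

\emph{A tube.} Take copies $X_i$ of $X$, where the strands of $X_i$ are those of the $i$-th group. Identify the simplex $F^+$ of $X_{i-1}$ with the simplex $F^-$ of $X_i$, call the result $F_i$, and put $S_i=\partial F_i$. The identification at $i=0$ will be specified in the proof of Proposition~\ref{prop:round}. Let $T_i$ be $X_i$ without the interiors of $F_i$ and $F_{i+1}$. By (P3), $T_i$ is a cylinder $S^{d-2}\times[0,1]$ with ends $S_i$ and $S_{i+1}$.

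\emph{Two cycles.} Take a cycle $A$, cut into $N$ arcs $A_j$ from $a_j$ to $a_{j+1}$, and a cycle $E$, cut into $N$ arcs $E_j$ from $e_j$ to $e_{j+1}$. Each of these $2N$ arcs contains $h$ of the riders as edges in its interior. Between any two strands on a cycle we put a vertex that lies on no strand.

Next we link the crews. Number them $1,2,\dots$. For consecutive crews $g$ and $g+1$, identify the simplex $F^0$ of $X_0$ in crew $g$ with the simplex $F^0$ of $X_1$ in crew $g+1$. Call the result $R_g$, and take two new vertices $r_g,r'_g$. If $T_i$ contains some $R_g$, let $T_i^A$ be obtained from $T_i$ by replacing $R_g$ with $r_g*\partial R_g$, and let $T_i^E$ be obtained by replacing it with $r'_g*\partial R_g$. Otherwise put $T_i^A=T_i^E=T_i$. These are again cylinders with ends $S_i$ and $S_{i+1}$.

Now define
\begin{align*}
W&=\bigcup_{\text{crews}}\ \bigcup_{[i+j]\le N-3}\big(T_i^A*A_j\ \cup\ T_i^E*E_j\big),\\
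\Sigma_u&=\bigcup_{\text{crews}}\ \bigcup_{[i+j]=u}\big(T_i^A*a_j\ \cup\ S_i*A_j\ \cup\ T_i^E*e_j\ \cup\ S_i*E_j\big),\qquad 0\le u\le N-2 .
\end{align*}
We call $T_i^A*A_j$ and $T_i^E*E_j$ the \emph{bricks} of \emph{height} $[i+j]$. All joins in this section are taken inside a single join, whose second factor is the disjoint union of the cycles. Thus they intersect factor by factor. Every strand of the round is an edge of every $\Sigma_u$.

One can picture $\Sigma_u$ as the tubes with one cycle running along each of their two sides. Passing from $\Sigma_u$ to $\Sigma_{u+1}$ turns every cycle by one arc.

\begin{proposition}\label{prop:round}
The complex $W$ lies in a $(d+1)$-sphere $V^-\cup W\cup V^+$, where $V^-$ and $V^+$ are compact $(d+1)$-manifolds with connected boundaries, and
\[
V^-\cap W=\partial V^-=\Sigma_0,\qquad V^+\cap(V^-\cup W)=\partial V^+=\Sigma_{N-2}.
\]
\end{proposition}

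\begin{proof}
\emph{Step 1: a handlebody bounded by $\Sigma_0$.} Consider one crew. With new vertices $x_i$, and with $j=-i$, put
\[
K_i=(x_i*X_i)*\{a_j,e_j\}\ \cup\ F_i*A_j\ \cup\ F_i*E_j ,
\]
where $\{a_j,e_j\}$ is a $0$-sphere. The three pieces are $(d+1)$-balls. The last two are attached along the boundary balls $F_i*a_j$ and $F_i*e_j$, so $K_i$ is a ball by (P2). Moreover
\[
K_i\cap K_{i+1}=F_{i+1}*\{a_j,e_j\}
\]
is a $d$-ball in both boundaries, and non-consecutive $K_i$ are disjoint. So $\bigcup_iK_i$ is a ball with one $1$-handle. Exchanging two vertices in the identification that defines $F_0$ reverses the orientation of one attaching map. We choose the identification for which $\bigcup_iK_i$ is orientable. Its boundary is
\[
\bigcup_{[i+j]=0}\big(T_i*\{a_j,e_j\}\ \cup\ S_i*A_j\ \cup\ S_i*E_j\big).
\]

Whenever $T_i$ contains some $R_g$, attach the ball $r_g*R_g*a_j$ along $R_g*a_j$, and then the ball $r'_g*R_g*e_j$ along $R_g*e_j$. The homeomorphism type does not change, and the boundary now contains the $d$-ball $R_g*\{r_g,r'_g\}$. The manifolds of crews $g$ and $g+1$ meet exactly in this ball. Let $V^-$ be the union over all crews. It is a boundary connected sum of orientable manifolds, and hence an orientable ball with $1$-handles. Its boundary is $\Sigma_0$, which is connected because $d+1\ge3$. The cells of $V^-$ that belong to $W$ are exactly those of $\Sigma_0$.

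\emph{Step 2: attaching the bricks.} We attach the bricks to $V^-$ by increasing height. We claim that the homeomorphism type never changes, and that the boundary is $\Sigma_u$ once all bricks of height less than $u$ are attached.

Consider a brick $T_i^A*A_j$ of height $u$; the bricks $T_i^E*E_j$ are treated in the same way. Call
\[
T_i^A*a_j\ \cup\ S_i*A_j
\]
its \emph{floor}. The floor lies in $\Sigma_u$, and it contains both $T_i^A$ and $A_j$. If another brick meets ours in more than a subset of $T_i^A$ or of $A_j$, it has the form $T_{i'}^A*A_{j'}$ in the same crew, with $i'-i$ and $j'-j$ in $\{-1,0,1\}$. If $i'=i-1$ or $j'=j-1$, the intersection lies in the floor. Otherwise the other brick has height $u+1$ or $u+2$, since $u+2\le N-1$, and it has not been attached. As $V^-\cap W$ is the union of the floors of height $0$, the same reasoning covers the intersection with $V^-$. Hence the brick meets the manifold built so far exactly in its floor. Different bricks of height $u$ share no $d$-cell, so this floor is still in the boundary.

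Write $T_i^A=S_i\times[0,1]$ with $S_i=S_i\times\{0\}$. Split $S_i$ into two hemispheres $D_1,D_2$, which are points if $d=2$, and put $B_l=D_l\times[0,1]$. We attach first the ball $B_1*A_j$ and then the ball $B_2*A_j$. They are attached along
\[
B_l*a_j\ \cup\ B_l'*A_j,\qquad\text{where } B_1'=D_1,\quad B_2'=D_2\cup(\partial D_2\times[0,1]).
\]
Here $B_l'$ is a $(d-2)$-ball in $\partial B_l$. So the attaching region consists of two $d$-balls that meet in the common boundary ball $B_l'*a_j$, and it is a $d$-ball. By (P2) the homeomorphism type is unchanged. In the boundary, the floor is replaced by $T_i^A*a_{j+1}\cup S_{i+1}*A_j$. Doing this for all bricks of height $u$ turns $\Sigma_u$ into $\Sigma_{u+1}$, which proves the claim.

\emph{Step 3: closing up.} Thus $V^-\cup W$ is an orientable ball with $1$-handles, with boundary $\Sigma_{N-2}$. Such a manifold embeds in $S^{d+1}$. Let $V^+$ be the closure of its complement.
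\end{proof}

\subsection{Crossing a round}
Subdivide each $X_i$ as $X(m)$, and put $m$ interior vertices on each rider. Two copies of $X$ share vertices only in a single unsubdivided simplex, so the tubes of the round together become a simplicial complex. Taking joins, we obtain a simplicial subdivision $W(m)$ of $W$.

\begin{lemma}\label{lem:cross}
Let $m$ be large and $H=hm-\gamma-2$. Every dual path in $W(m)$ from a facet with a ridge in $\Sigma_0$ to a facet with a ridge in $\Sigma_{N-2}$ has length at least $(N-3)H$.
\end{lemma}

\begin{proof}
For a facet $\sigma$ of the subdivided $T_i$, put
\[
\ell(\sigma)=\min\{H,\ \dist_{X_i(m)}(F_i,\sigma)-1\}.
\]
The facets that replace $R_g$ in $T_i^A$ and $T_i^E$ inherit the value that $R_g$ has in $T_i$. Then $\ell$ changes by at most one between adjacent facets. It is $0$ on facets with a ridge in $S_i$, and by (T3) it is $H$ on facets with a ridge in $S_{i+1}$. For an edge $\eta$ of the subdivided $A_j$ or $E_j$, let $\ell(\eta)$ be the minimum of $H$ and the number of edges preceding $\eta$ on that arc. This is $0$ on the first edge and $H$ on the last.

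A facet of $W(m)$ has the form $\sigma*\eta$. If it lies in a brick of height $u$, put
\[
\tau(\sigma*\eta)=uH+\ell(\sigma)+\ell(\eta).
\]
Two adjacent facets share a vertex of a cycle, so they use the same cycle. They agree in one factor and are adjacent in the other. If they lie in the same brick, their values of $\tau$ differ by at most one. Otherwise, in the right order, we pass from the $i$-th cylinder to the next or from the $j$-th arc to the next. Then the height rises by one while one value of $\ell$ drops from $H$ to $0$, so $\tau$ does not change.

A facet with a ridge in $\Sigma_0$ has height $0$ and one value of $\ell$ equal to $0$, so $\tau\le H$. A facet with a ridge in $\Sigma_{N-2}$ has height $N-3$ and one value of $\ell$ equal to $H$, so $\tau\ge(N-2)H$.
\end{proof}

\section{Gluing the rounds: proof of Main Theorems \ref{thm:A}--\ref{thm:C}}\label{sec:proof}

\begin{theorem}\label{thm:step}
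Suppose there is a template of type $(d,s,h)$. Then for every $\varepsilon>0$ there is a template of type $(d+2,s',h')$ with
\[
\frac{h'}{s'}\ \ge\ \frac hs+\frac12-\varepsilon .
\]
\end{theorem}

\begin{proof}
Take the timetable of Proposition~\ref{prop:time}. We construct a template with $s'=|\Omega|$ and $h'=\rho(N-3)h$. For $1\le t\le\rho$, let
\[
Y_t=V_t^-\cup W_t\cup V_t^+
\]
be the sphere given by Proposition~\ref{prop:round} for round $t$, and let $\Lambda_t$ be the union of the strands of that round. At first the $Y_t$ are disjoint, each with its own copy of its strands. Nothing in Steps 1 and 2 depends on $m$.

\emph{Step 1: the sphere.} Apply Lemma~\ref{lem:shield} to $V_t^\pm$ and $\Lambda_t$. We get cell complexes $C_t^\pm$ and manifolds $U_t^\pm\subseteq V_t^\pm$ with
\[
U_t^\pm\cap W_t=\Lambda_t,\qquad U_t^-\cap U_t^+=\Lambda_t .
\]

Let $t<\rho$. The boundary of $U_t^+$ is a connected manifold of dimension $d\ge2$. In it, take small regular neighborhoods of the strands common to rounds $t$ and $t+1$. Join them by thin tubes to form a $d$-ball that misses all other strands. Thickening this ball in a collar gives a $(d+1)$-ball $P_t\subseteq U_t^+$. It meets $W_t$ exactly in the common strands, and these lie on $\partial P_t$. Choose a ball $Q_{t+1}\subseteq U_{t+1}^-$ in the same way.

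By (P4) there is a homeomorphism $\partial P_t\to\partial Q_{t+1}$ that is the identity on the common strands. Remove the interiors of $P_t$ and $Q_{t+1}$ and glue by this homeomorphism, successively for $t=1,\dots,\rho-1$. Since $P_t$ misses the interior of $Q_t$, it is still a ball in the sphere built so far. So by (P3) each step glues two balls along their boundaries, and the result is a $(d+1)$-sphere $Y$.

Each strand takes part in an interval of rounds, so all its copies are identified in $Y$. No other points of different $W_t$ are identified. Put $W=\bigcup_tW_t\subseteq Y$.

\emph{Step 2: the cell decomposition.} Let $U\subseteq Y$ be the union of what remains of the manifolds $U_t^\pm$. Triangulate the polyhedron $U$ so that each cell of each $\partial U_t^\pm$ is a subcomplex. The simplices of $U$, together with the cells of the $W_t$ and $C_t^\pm$ not contained in $U$, form a cell decomposition $X'$ of $Y$.

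Because of the shielding, the only cells of $W$ that have been subdivided are the strands. Subdividing $U$ further, we may assume that the interior of $U_1^-$ contains two disjoint facets $F^-,F^0$, that the interior of $U_\rho^+$ contains a facet $F^+$, and that every strand has the same number $q$ of interior vertices. From each old strand choose one of its $q+1$ edges. These $|\Omega|$ edges are the strands of $X'$.

\emph{Step 3: the subdivision.} Given a large $m$, put $m$ vertices inside each strand of $X'$. Each old strand now has $m+q$ interior vertices. Subdivide each $W_t$ as $W_t(m+q)$, using these vertices.

We claim that these subdivisions together form a simplicial complex. They agree on the old strands, so we must only exclude two different simplices with the same vertex set. These would come from two different rounds, so all their vertices would lie on old strands. Now an edge of $W_t(m+q)$ joins two different old strands only if round $t$ couples them, and no two strands are coupled twice. Hence all the vertices lie on one old strand. That strand is an induced path in each of its rounds, so the two simplices are the same face of this path. This proves the claim.

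Apply Lemma~\ref{lem:cone} to the subcomplex $W\cup F^-\cup F^+\cup F^0$ of $X'$, leaving the three simplices unsubdivided. We obtain a simplicial subdivision $X'(m)$. The old strands are induced paths in it, which gives (T1). Off the strands of $X'$ there are only $q$ vertices on each old strand, at most $\gamma$ further vertices in each copy of $X$, the auxiliary vertices of the cycles, the vertices $r_g,r_g'$, and one vertex for each remaining cell of $X'$. Their number is bounded independently of $m$, which gives (T2).

\emph{Step 4: the distance.} Put $Z_0=\intr V_1^-$ and $Z_\rho=\intr V_\rho^+$. For $0<t<\rho$, let $Z_t\subseteq Y$ be the union of what remains of $\intr V_t^+$ and $\intr V_{t+1}^-$. The sets $Z_t$ partition $Y\setminus W$, and each is a union of components of it. Every facet of $X'(m)$ has its interior in exactly one term of the sequence
\[
Z_0,\ W_1,\ Z_1,\ W_2,\ \dots,\ W_\rho,\ Z_\rho .
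\]

Adjacent facets belong to equal or consecutive terms. Indeed, if their common ridge is not in $W$, both belong to the same $Z_t$. Otherwise the ridge lies in a single $W_t$, because it has dimension $d\ge2$ and different rounds share only strands. As $W_t$ is pure of dimension $d+1$, one of the two facets lies in $W_t$. If the other does not, then either the ridge is in $\partial V_t^-$ and that facet belongs to $Z_{t-1}$, or the ridge is in $\partial V_t^+$ and it belongs to $Z_t$.

So a dual path from $F^-$ to $F^+$ contains, for every $t$, a subpath in $W_t(m+q)$ of the kind considered in Lemma~\ref{lem:cross}. Therefore
\[
\dist(F^-,F^+)\ \ge\ \rho\,(N-3)\big(h(m+q)-\gamma-2\big)\ \ge\ h'm-O(1),
\]
which is (T3).
\end{proof}

\begin{proof}[\bf Proof of Main Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}]
Start from the templates of Lemma~\ref{lem:base}, apply Theorem~\ref{thm:step} $l$ times, and then apply Lemma~\ref{lem:slope}. Since $\varepsilon$ is arbitrary,
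\[
\lambda_{2+2l}\ \ge\ \frac12+\frac l2,\qquad\qquad \lambda_{3+2l}\ \ge\ \frac23+\frac l2 .
\]
This is Main Theorem~\ref{thm:C}. The case $l=1$ gives $\lambda_4\ge1$ and $\lambda_5\ge7/6$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A non-Hirsch family of $4$-spheres}
Start from the prism, so that $s=3$ and $h=2$. Lemma~\ref{lem:factor} splits $K_{168,168}$ into $49$ $K_{3,4}$-factors. With $k=12$ there are $144\cdot168=24192$ teams and $\rho=253\cdot49=12397$ rounds. For every prime $p>\rho$, formula~\eqref{eq:slope} gives the slope
\[
\frac{253}{288}\cdot\Big(1-\frac1p\Big)\cdot\frac76\ >\ 1.02 .
\]
This family already has about $9\cdot10^8$ strands. So our spheres have low dimension but very many vertices, whereas the $8$-spheres of \cite{CS22} have only $18$.

\subsection{Comparison of slopes}
Table~\ref{tab:slopes} compares our slopes with the classical lower bound $(d-1)/d$ \cite[Prop.~2.4]{KS10} and with the upper bound of \cite{BM26} for normal complexes. The Hirsch bound corresponds to the slope $1$.

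\begin{table}[h]
\begin{tabular}{lccccc}
Dimension $d-1$ of the sphere & $3$ & $4$ & $5$ & $6$ & $7$\\
\hline
Classical lower bound & $3/4$ & $4/5$ & $5/6$ & $6/7$ & $7/8$\\
Main Theorem~\ref{thm:C} & $1$ & $7/6$ & $3/2$ & $5/3$ & $2$\\
Upper bound $2^{d-2}$ & $4$ & $8$ & $16$ & $32$ & $64$
\end{tabular}
\medskip
\caption{Bounds on $\lambda_d$ in the dimensions that were open.}
\label{tab:slopes}
\end{table}

\section{Questions}\label{sec:q}

\begin{question}
Does every triangulated $3$-sphere satisfy the Hirsch bound? If so, then $\lambda_4=1$ by Main Theorem~\ref{thm:B}.
\end{question}

\begin{question}
Is there a shellable $4$-sphere that violates the Hirsch bound? Is there a polytopal one? The hypersurfaces $\Sigma_u$ are not spheres, so the order in which we attach the bricks is not a shelling.
\end{question}

\begin{question}
What is the smallest number of vertices of a $4$-sphere that violates the Hirsch bound? Is $\lambda_5>7/6$?
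\end{question}

\end{document}
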